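\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\RHom}{\operatorname{RHom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\coh}{\operatorname{coh}\nolimits}
\newcommand{\kar}{\operatorname{char}\nolimits}
\renewcommand{\L}{\Lambda}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}

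\begin{document}

\title[Domestic self-injective algebras and Hochschild cohomology]
{Domestic self-injective algebras and their Hochschild cohomology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for $\dim\HH^n(\L)$, for all $n\geq1$ and in every characteristic, when $\L$ is a representation-infinite domestic self-injective algebra over an algebraically closed field, standard or not. With the known results in finite type, this settles all domestic self-injective algebras. The formula also holds for orbit algebras of wild canonical type, and for those of tubular type under a divisibility condition. We read off $\HH^2(\L)$ and decide when $\HH^*(\L)$ is finite dimensional.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the groups $\HH^n(\L)$, $n\geq1$, of a self-injective algebra $\L$ over an algebraically closed field $K$ of arbitrary characteristic. We find their dimensions for all representation-infinite $\L$ of domestic type, and for many non-domestic $\L$.

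Al-Kadi \cite{AK1} studied $\HH^2(\L)$ for all self-injective algebras of finite representation type. The whole cohomology ring of these algebras has since been described type by type, the last types being $E_7$ and $E_8$; see Kachalova \cite{Kac} and the references there. For Nakayama algebras the Batalin--Vilkovisky structure is treated in \cite{BIKLZ}. In infinite type, the results we know of concern low degrees or particular families. Al-Kadi \cite{AK2} treats $\HH^2$ for the standard one-parametric algebras which are not weakly symmetric. Bia\l kowski, Erdmann and Skowro\'nski \cite{BES} find $\HH^0$, $\HH^1$ and $\HH^2$ for the exceptional periodic algebras of polynomial growth, and \cite{LWX} deals with $\HH^2$ for bipartite Brauer graph algebras. All degrees are known for some families of type $\tilde A$, such as those of \cite{BGMS} and \cite{PS}.

Our main result, Theorem \ref{main}, concerns an orbit algebra $\L=\widehat B/G$, where $B$ is derived equivalent to a weighted projective line. Write $|A|$ for the number of simple modules of an algebra $A$, and put $b=2|\L|/|B|$. If $b$ is an integer, then
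$$\dim\HH^n(\L)=\sum_{i+bj\in\{n-1,\,n\}}v^i_j\qquad(n\geq1),$$
where $0\leq i\leq2$ and $j\in\Z$. The integers $v^i_j$ are given explicitly in terms of the weights, one M\"obius transformation, and one residue for each orbit of weighted points. The number $b$ is always an integer in Euclidean type, in wild canonical type and in tubular type $(2,3,6)$. We use no list of derived normal forms for the standard algebras; one such list has recently been found incomplete \cite{AIS}.

The natural goal is the class of all self-injective algebras of polynomial growth, and we do not reach it. The formula does not cover the non-standard non-domestic algebras, or the tubular orbit algebras with $b\notin\Z$. For the latter we describe only $\HH^2$, and only when $b>2$. This leaves out algebras with at most six simple modules.

Section \ref{s1} introduces the algebras and their invariants. Section \ref{s2} gives an exact sequence for $\HH^n(\widehat B/G)$, valid for every $B$ of finite global dimension, and so also in standard finite type. Its terms are found locally in Section \ref{s3}, and Section \ref{s4} proves the formula. In Section \ref{s5} we show that the formula applies to the non-standard domestic algebras, and Theorem \ref{final} collects the results for domestic type.

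\section{The orbit algebras and their invariants}\label{s1}

Algebras are basic, connected and finite dimensional. Let $B$ have finite global dimension, let $\widehat B$ be its repetitive category, and let $\nu$ be the Nakayama automorphism of $\widehat B$. An infinite cyclic group $G=\langle g\rangle$ of automorphisms of $\widehat B$ is \emph{admissible} if it acts freely on the objects with finitely many orbits. Then $\L=\widehat B/G$ is a self-injective algebra. By \cite{Ha}, the stable module category of $\widehat B$ is $\cD=D^b(\operatorname{mod}B)$. We use the convention in which $\nu$ acts on $\cD$ as $\tau[2]$.

\begin{thm}\label{class}
Let $\L$ be self-injective and representation-infinite.

(i) \cite{Sk1,Sk2} If $\L$ is standard of polynomial growth, then $\L\cong\widehat B/G$ with $G$ admissible. Here $B$ is tilted of Euclidean type if $\L$ is domestic, and is tubular otherwise.

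(ii) \cite[Theorem 1]{BHS} If $\L$ is non-standard and domestic, then it is derived equivalent to one of the algebras $\Omega(m)$ of Section \ref{s5}.
\end{thm}

Let $\X$ be a weighted projective line \cite{GL}, with weight $p_x\geq1$ at $x\in\PP$. We call $x$ \emph{weighted} if $p_x>1$, and we put $\chi=2-\sum_x(1-1/p_x)$. Every line bundle has the form $\cO(\mu\vec c+\sum r_x\vec x)$ with $0\leq r_x<p_x$. Its degree is $\mu+\sum r_x/p_x$, and its direct image on $\PP$ is $\cO(\mu)$. The functor $\tau$ is the twist by the line bundle with $\mu=-2$ and $r_x=p_x-1$, of degree $-\chi$.

We say that $\L=\widehat B/G$ has \emph{type $\X$} if $\cD\simeq D^b(\coh\X)$. Euclidean, tubular and wild canonical type correspond to $\chi>0$, $\chi=0$ and $\chi<0$.

We need the following results of Lenzing and Meltzer \cite{LM}. An autoequivalence $\phi$ of $\coh\X$ is composed of a line bundle twist and a weight-preserving automorphism $\sigma$ of $\PP$. We put $\deg\phi=\deg\phi(\cO)$. If $\chi\neq0$, every triangle autoequivalence of $\cD$ is a shift of such a $\phi$. If $\chi=0$, the group of triangle autoequivalences maps onto the braid group $B_3$, and the kernel consists of the $\phi$ of degree $0$. The shift $[1]$ maps to a generator of the centre of $B_3$, and $B_3/\langle[2]\rangle=SL_2(\Z)$ gives the action on rank and degree.

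\begin{lem}\label{gen}
Let $\L$ have type $\X$, and put $b=2|\L|/|B|$. If $\chi\neq0$ then $b\in\Z$, and if $\chi=0$ then $2b\in\Z$ or $3b\in\Z$. If $b\in\Z$, the generator $g$ can be chosen so that
$$g\cong\phi[-b],\qquad\deg\phi=b\chi/2,$$
for an autoequivalence $\phi$ of $\coh\X$.
\end{lem}

\begin{proof}
The automorphisms $\nu$ and $g$ commute on objects, so $\nu$ permutes the finitely many $G$-orbits. Hence there are $m>0$ and integers $k_x$ with $g^{k_x}\nu^mx=x$ for all objects $x$. If $\widehat B(x,y)\neq0$, then $\widehat B(x,g^{i(k_x-k_y)}y)\neq0$ for all $i$, so $k_x=k_y$ by local boundedness. Thus $k=k_x$ is constant. It is non-zero, and we choose $g$ so that $k>0$. Counting orbits gives $k|\L|=m|B|$, that is, $b=2m/k$.

The functor $g^k\tau^m[2m]$ fixes each simple $\widehat B$-module. So it fixes a non-zero object of $\cD$ and is trivial on $K_0(\cD)$. If $\chi\neq0$, write $g=\phi[-b']$. The first property gives $kb'=2m$ and the second gives $k\deg\phi=m\chi$.

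If $\chi=0$, the two properties show that $g^k[2m]$ has trivial image in $B_3$. Elements of finite order in $PSL_2(\Z)$ have order at most $3$, so $2b$ or $3b$ is an integer. If $b\in\Z$, then $g[b]$ has trivial image, because $B_3$ is torsion-free.
\end{proof}

In tubular type $(2,3,6)$ we have $b=|\L|/5$, so $b\in\Z$ there too.

\begin{defin}\label{data}
Suppose that $b\in\Z$. Put $\delta=b\chi/2$. Let $\sigma\in PGL_2(K)$ be induced by $\phi$, and let $d\leq\infty$ be its order. Either $\sigma$ is \emph{diagonalisable} (this includes $\sigma=1$), or it is \emph{parabolic}, that is, conjugate to $y\mapsto y+1$. Every $\sigma$-orbit $O\subset\PP$ has length $1$ or $d$. We attach to $O$:
\begin{itemize}
\item the common weight $p_O$ of its points;
\item the residue $a_O$ modulo $p_O$ such that $\phi^{|O|}$ permutes the simple sheaves at $x\in O$ as $\tau^{-a_O}$ does, with $a_O=0$ if $p_O=1$;
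\item the scalar $\zeta_O$, which is the derivative of $\sigma$ at $O$ if $O$ is a fixed point, and is $1$ otherwise.
\end{itemize}
For $j\in\Z$, the orbit $O$ and its points are \emph{$j$-special} if $\sigma^j$ fixes these points and $\phi^j$ permutes the simple sheaves there as $\tau$ does. For a finite orbit this means that $|O|$ divides $j$ and $ja_O/|O|\equiv-1\pmod{p_O}$. In that case $a_O$ is prime to $p_O$.
\end{defin}

If $\phi(\cO)=\cO(\mu\vec c+\sum r_x\vec x)$, then $a_O\equiv\sum_{x\in O}r_x\pmod{p_O}$. Hence
\begin{equation}\label{cong}
\delta\equiv\textstyle\sum_Oa_O/p_O\pmod\Z.
\end{equation}

\section{An exact sequence}\label{s2}

Let $F$ be the autoequivalence of $\cD$ given by a two-sided tilting complex $X$. The functor determines $X$ up to isomorphism, since a tilting complex inducing the identity functor is isomorphic to the bimodule $B$. Put
$$H^n(F)=\Hom_{D(B^e)}(B,X[n]).$$
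Then $F$ acts on $H^n(F^j)$ by conjugation, $\alpha\mapsto X\otimes^L\alpha\otimes^LX^{-1}$. Superscripts and subscripts denote invariants and coinvariants.

The next theorem combines two known ideas. One is Keller's description of stable categories by orbit categories \cite{Ke1}. The other is the spectral sequence of a skew group algebra \cite{St}, used for dg categories with a $\Z$-action in \cite{Kar}.

\begin{thm}\label{seq}
Let $B$ have finite global dimension, let $G=\langle g\rangle$ be admissible, and let $\L=\widehat B/G$. For $n\geq1$ there is an exact sequence
$$0\to\bigoplus_{j\in\Z}H^{n-1}(g^j)_g\to\HH^n(\L)\to\bigoplus_{j\in\Z}H^n(g^j)^g\to0.$$
\end{thm}

\begin{proof}
Let $\cS$ and $\cS_\L$ be the dg categories of acyclic complexes of finitely generated projective modules over $\widehat B$ and $\L$. They enhance the two stable categories. The object $B$ is tilting in $H^0(\cS)=\cD$, so $\cS$ is Morita equivalent to $B$ and is smooth. The group $G$ acts strictly on $\cS$. Let $\mathcal C$ be the dg category with the same objects and with $\mathcal C(X,Y)=\bigoplus_j\cS(X,g^jY)$.

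The push-down functor gives a dg functor $\mathcal C\to\cS_\L$. It is fully faithful on cohomology, by the covering property of push-down \cite{Ga}. Its image contains the simple $\L$-modules, which generate. So it is a Morita equivalence.

Keller \cite[Theorem 1.1]{Ke2} shows that the Tate--Hochschild cohomology of an algebra is the Hochschild cohomology of its dg singularity category, provided its bounded dg derived category is smooth. By \cite[Theorem A]{ELS} this holds for finite dimensional algebras over $K$. As $\L^e$ is self-injective, Tate--Hochschild and Hochschild cohomology agree in positive degrees. Hence $\HH^n(\L)\cong\HH^n(\mathcal C)$ for $n\geq1$.

Let $\gamma_X:X\to gX$ be the tautological isomorphisms in $\mathcal C$. There is an exact sequence of bimodules
$$0\to\mathcal C\otimes_\cS\mathcal C\xrightarrow{1-c}\mathcal C\otimes_\cS\mathcal C\to\mathcal C\to0,\qquad c(x\otimes y)=x\gamma\otimes\gamma^{-1}y.$$
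On each side $\mathcal C$ is a sum of representable $\cS$-modules. Adjunction and smoothness therefore give
$$\RHom_{\mathcal C^e}(\mathcal C\otimes_\cS\mathcal C,\mathcal C)=\RHom_{\cS^e}(\cS,\mathcal C)=\bigoplus_j\RHom_{\cS^e}(\cS,\cS(-,g^j-)).$$
The $n$th cohomology is $\bigoplus_jH^n(g^j)$, and $c$ induces conjugation by $g$. The long exact sequence gives the result.
\end{proof}

Now let $g=\phi[-b]$ as in Lemma \ref{gen}, and put
$$V^i_j=H^i(\phi^j),\qquad\epsilon_j=(-1)^{bj}\in K.$$
Then $H^n(g^j)=V_j^{n-bj}$, and $g$ acts on this space as $\epsilon_j\phi$. Indeed, the shift is the tensor product with the graded line $\ell=K[-b]$, and the tautological identification $\ell\otimes\ell^{\otimes j}=\ell^{\otimes j}\otimes\ell$ differs from the symmetry by $(-1)^{b^2j}$. The spaces $V^i_j$ are finite dimensional, so invariants and coinvariants have equal dimension. Thus
\begin{equation}\label{sum}
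\dim\HH^n(\L)=\sum_{i+bj\in\{n-1,\,n\}}\dim(V^i_j)^{\epsilon_j\phi}\qquad(n\geq1).
\end{equation}

\section{The local calculation}\label{s3}

Fix $j$, and write $V^i$ for $V^i_j$ and ``special'' for ``$j$-special''. For twisted Hochschild cohomology of orbifolds in characteristic $0$, see \cite{BFK}. We need arbitrary characteristic and the action of $\phi$, so we calculate directly.

Realise $\coh\X$ as the category of coherent modules over a hereditary order $\cA$ on $\PP$ \cite{RV}. Then $\phi^j$ is given by an $\cA$-bimodule $\cA_j$ on $\PP\times\PP$, supported on the graph of $\sigma^j$. The external product of a tilting bundle with its dual identifies bimodule complexes over $\cA$ with those over a canonical algebra, compatibly with tensor products. So $V^i=\Ext^i(\cA,\cA_j)$.

The local Ext sheaves $\cH^q$ are supported on the fixed locus of $\sigma^j$ in the diagonal $\PP$. They vanish for $q\geq2$, as we see below. Hence, equivariantly for $\phi$,
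\begin{equation}\label{lg}
\begin{gathered}
V^0=H^0(\cH^0),\qquad V^2=H^1(\cH^1),\\
0\to H^1(\cH^0)\to V^1\to H^0(\cH^1)\to0,
\end{gathered}
\end{equation}
and the other $V^i$ are zero.

Let $x$ be fixed by $\sigma^j$ and lie in a finite orbit $O$. Write $p,a,\zeta$ for $p_O,a_O,\zeta_O$. The completion of $\cA$ at $x$ is Morita equivalent to the completed path algebra $R$ of a cyclic quiver, with idempotents $e_i$ and arrows $u_i\in e_{i+1}Re_i$ for $i\in\Z/p$. Put $u=\sum u_i$ and $t=u^p$. The centre of $R$ is $K[[t]]$.

The functor $\phi^{|O|}$ is given by an automorphism $\psi$ of $R$ with
$$\psi(e_i)=e_{i+a},\qquad\psi(u_i)=c_iu_{i+a},\qquad c_i\in K[[t]]^\times,\qquad\textstyle\prod c_i=\psi(t)/t.$$
Inner automorphisms change the $c_i$ arbitrarily, subject to this product. After choosing $t$, we may assume one of the following:
\begin{itemize}
\item[(D)] $\psi(t)=\zeta t$, and all $c_i$ equal a scalar $\eta$ with $\eta^p=\zeta$. We take $\eta=1$ if $\zeta=1$.
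\item[(P)] $\psi(t)=t+t^2+\cdots$, and $c_i=1+\lambda_it+\cdots$ with $\sum\lambda_i=1$. We put $\eta=1$.
\end{itemize}
Case (P) occurs exactly at the fixed point of a parabolic $\sigma$. Replacing $\zeta$ by $\zeta^{-1}$ affects none of our statements, so the direction in which $\sigma$ acts on functions does not matter.

Put $m=j/|O|$ and $F=\psi^m$, and let $r\equiv ma\pmod p$ with $0\leq r<p$. Thus $x$ is special if and only if $r=p-1$. Write $F(u_i)=\gamma_iu_{i+r}$. The bimodule resolution of length one of a path algebra shows that the completed stalks of the $\cH^q$ are the cohomology groups $H^q$ of a complex $C^0\to C^1$, as follows.

The space $C^0$ consists of the elements $\sum g_iu^re_i$ with $g_i\in K[[t]]$. The space $C^1$ consists of the continuous maps $D:R\to R$ with $D(e_i)=0$ and $D(yy')=F(y)D(y')+D(y)y'$. Such a map is given by arbitrary $f_i\in K[[t]]$, where
$$D(u_i)=f_iu^{r+1}e_i\quad(x\text{ not special}),\qquad D(u_i)=f_ie_i\quad(x\text{ special}).$$
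In these coordinates the differential is $\Theta$ if $x$ is not special, and $t\Theta$ if $x$ is special, where
$$\Theta(g)_i=\gamma_ig_i-g_{i+1}.$$
The kernel and cokernel of $\Theta$ are isomorphic to those of multiplication by $\prod\gamma_i-1=F(t)/t-1$ on $K[[t]]$.

Up to inversion, which does not change invariants, conjugation by $\psi$ acts by $\psi^{-1}$ on $C^0$ and by $D\mapsto D'=\psi^{-1}D\psi$ on $C^1$. Explicitly,
\begin{equation}\label{act}
D'(u_i)=\psi^{-1}\big(F(c_i)D(u_{i+a})+D(c_i)u_{i+a}\big).
\end{equation}
If $x$ is special, then $W_x=C^1/tC^1=K^p$ is a quotient of $H^1$, and \eqref{act} acts on it by $(f_i)\mapsto(\eta f_{i+a})$. This is $\eta$ times a $p$-cycle. Put $W_O=\bigoplus_{x\in O}W_x$. For $\epsilon=\pm1$ we obtain
\begin{equation}\label{W}
\dim W_O^{\epsilon\phi}=\begin{cases}1&\text{if }\epsilon^{|O|p}\zeta=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

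\begin{lem}\label{moved}
Suppose that $\sigma^j\neq1$. Then $V^0=V^2=0$.

(a) If $\sigma$ is diagonalisable, $V^1$ is the sum of the $W_x$ over its special fixed points.

(b) Let $\sigma$ be parabolic with fixed point $x$. If $x$ is not special, then $V^1=K$ with trivial action. If $x$ is special, there is an exact sequence $0\to K\to V^1\to W_x\to0$ with trivial action on $K$. In this case $(V^1)^\phi$ has dimension $2$ if $p+1=0$ in $K$, and $1$ otherwise.
\end{lem}

\begin{proof}
The fixed points of $\sigma^j$ are those of $\sigma$, and $\Theta$ is injective there. So $V^1$ is the sum of the local groups $H^1$, and $V^0=V^2=0$. In case (D), $\Theta$ is bijective, which gives (a).

In case (P), $F(t)/t-1$ has order one, and all $\gamma_i(0)=1$. So the image of $\Theta$ is $\{f:\sum f_i(0)=0\}$. If $x$ is not special, then $H^1=K$ via $\sum f_i(0)$, and \eqref{act} preserves this sum.

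If $x$ is special, then $H^1$ has coordinates $f(0)\in K^p$ and $s(f)\in K$, where $s(f)$ is the sum of the coefficients of $t$ in the $f_i$. The Leibniz rule gives $D(t)\equiv(\sum_kf_k(0))u^{p-1}$ modulo $tu^{p-1}R$. Hence \eqref{act} becomes
$$f_i\mapsto(1+\lambda_it)f_{i+a}+\lambda_it\sum_kf_k(0)\pmod{t^2}.$$
The line $f(0)=0$ is fixed pointwise. The invariants of $W_x$ are spanned by $(1,\dots,1)$, and on a lift of this vector the action adds $1+p$ to $s(f)$. This proves (b).
\end{proof}

Now suppose that $\sigma^j=1$, so that $\phi^j$ is the twist by a line bundle of degree $j\delta$. Then $\cM=\cH^0$ is the direct image of this line bundle, and
\begin{equation}\label{degM}
\deg\cM=j\delta-\textstyle\sum_xr_x/p_x,
\end{equation}
where $r_x$ is the residue $r$ at $x$. Let $\cT$ be the tangent sheaf of $\PP$, and put
$$\cN=\cM\otimes\cT\Big(-\sum_{x\text{ not special}}x\Big).$$

\begin{lem}\label{fixed}
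Suppose that $\sigma^j=1$. Let $x$ run over the special weighted points. There is a $\phi$-equivariant surjection $\cH^1\to\cN$ whose kernel $T$ has finite length. Moreover:

(a) $H^0(\cH^1)$ is the fibre product of $H^0(\cN)$ and $\bigoplus W_x$ over the sum of the fibres $\bigoplus\cN|_x$.

(b) Let $V'\subset V^1$ be the preimage of $T$, and put $U_x=\cM(x)/\cM$. Then $V'$ is the pushout of the connecting map $\bigoplus U_x\to H^1(\cM)$ and of inclusions $U_x\to W_x$.

(c) If $\zeta_O=1$, then $W_x\to\cN|_x$ is the sum map $K^p\to K$, and $U_x\to W_x$ is the diagonal map $K\to K^p$.

(d) If $d<\infty$, then $\phi^d$ acts trivially on $\cM$ and on $\cN$.
\end{lem}

\begin{proof}
Restricting derivations to the centre gives an equivariant map $\cH^1\to\cM\otimes\cT$, locally $D\mapsto D(t)$. Since $F(t)=t$, we may rescale the coordinates so that all $\gamma_i=1$. When $\zeta=1$, this can be done without changing constant terms. Then $H^0=K[[t]]u^r$, and the image of $\Theta$ is $\{f:\sum f_i=0\}$.

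At a point which is not special, $D(t)=(\sum f_i)\,tu^r$, so $H^1$ maps isomorphically onto $tH^0$. At a special point $D(t)=(\sum f_i)u^r$, and a class in $H^1$ is a pair $(\sum f_i,f(0))$, subject only to agreement of constant terms. This gives the surjection, part (a) and the first half of (c).

For (b), take the cohomology of the local Ext complex with support at $x$. In degree one this is an extension of $T_x$ by $H^1_x(\cM)$, and it maps compatibly to $V'$. It equals the kernel of $t\Theta$ acting from $C^0[t^{-1}]/C^0$ to $C^1[t^{-1}]/C^1$. So it contains $t^{-1}C^0/C^0$, which has basis the elements $u^{-1}e_i$. The action on this subspace is $(g_i)\mapsto(\eta g_{i+a})$, so it is a copy of $W_x$. It maps onto $T_x$ by $\Theta$, with kernel $U_x$. This gives (b) and the rest of (c).

Part (d) can be checked at a general point, where $R=K[[t]]$ and $\psi=1$.
\end{proof}

\section{$\HH^n(\L)$ for the orbit algebras of type $\X$}\label{s4}

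We keep the notation of Definition \ref{data}, and write $\{y\}=y-\lfloor y\rfloor$.

\begin{defin}\label{v}
For $j\in\Z$ define $v^0_j,v^1_j,v^2_j$ as follows.

\smallskip\noindent
{\bf (I) $\epsilon_j\neq1$.} Put $v^0_j=v^2_j=0$. Let $v^1_j$ be the number of $j$-special orbits with $\zeta_O=(-1)^{p_O}$.

\smallskip\noindent
{\bf (II) $\epsilon_j=1$ and $\sigma^j\neq1$.} Put $v^0_j=v^2_j=0$. If $\sigma$ is diagonalisable, put $v^1_j=0$. If $\sigma$ is parabolic with fixed point $x$, put $v^1_j=2$ when $x$ is $j$-special and $p_x+1=0$ in $K$, and $v^1_j=1$ otherwise.

\smallskip\noindent
{\bf (III) $\epsilon_j=1$ and $\sigma^j=1$.} Put
$$v^0_j=h(\mu),\qquad v^1_j=\max\{h(\mu')+h(-\mu-2),\ \kappa\},\qquad v^2_j=h(-\mu'-2).$$
Here $\kappa$ is the number of $j$-special orbits of length $d$ with $p_O=0$ in $K$, and $\mu'=\mu+2-z$. We set $h(y)=0$ for $y<0$. The remaining terms are as follows, with sums taken over the weighted orbits and $y\geq0$.
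\begin{itemize}
\item If $\sigma$ is diagonalisable, put $k=j/d$, and
$$\mu=k\delta-\sum_O\Big\{\frac{ka_O}{p_O}\Big\},\qquad h(y)=y+1.$$
Let $z$ be the number of orbits which are not $j$-special or have $\zeta_O\neq1$.
\item If $\sigma$ is parabolic, put
$$\mu=j\delta-\sum_O|O|\Big\{\frac{ja_O}{|O|p_O}\Big\},\qquad h(y)=\lfloor y/d\rfloor+1.$$
Let $z$ be the number of points which are not $j$-special.
\end{itemize}
If $d=\infty$, then $j=0$ in case (III), and we read $j/d$ and $y/d$ as $0$.
\end{defin}

\begin{thm}\label{main}
Let $\L=\widehat B/G$ have type $\X$, and suppose that $b=2|\L|/|B|$ is an integer, as is automatic when $\chi\neq0$. Then, in every characteristic and for all $n\geq1$,
$$\dim\HH^n(\L)=\sum_{\substack{0\leq i\leq2,\ j\in\Z\\ i+bj\in\{n-1,\,n\}}}v^i_j.$$
\end{thm}

\begin{proof}
By \eqref{sum}, we must show that $\dim(V^i_j)^{\epsilon_j\phi}=v^i_j$ whenever $i+bj\geq0$.

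\smallskip\noindent
{\bf Case (I).} Here $j$ is odd, so special orbits have odd length. If $\sigma^j\neq1$, the claim follows from Lemma \ref{moved} and \eqref{W}. If $\sigma^j=1$, then $d$ is odd. By Lemma \ref{fixed}(d), $-1$ is not an eigenvalue of $\phi$ on the cohomology of $\cM$ or $\cN$, or on a sum of fibres of $\cN$ over an orbit. By \eqref{lg} and Lemma \ref{fixed}(a), the only contribution comes from the $W_O$, and \eqref{W} applies again. Unweighted orbits contribute nothing, since $\zeta_O\neq-1$ when $d$ is odd.

\smallskip\noindent
{\bf Case (II).} This follows from Lemma \ref{moved} and \eqref{W}.

\smallskip\noindent
{\bf Case (III).} If $d=\infty$, then $j=0$ and the weighted points are fixed by $\sigma$. So $V^0=K$, $V^2=0$, and $V^1$ is the space of vector fields vanishing at the weighted points. Its invariants form a line, in agreement with the formula. Assume from now on that $d<\infty$.

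\smallskip\noindent
{\it Step 1.} We show that
\begin{equation}\label{lines}
\begin{aligned}
\dim H^0(\cM)^\phi&=h(\mu),&\dim H^1(\cM)^\phi&=h(-\mu-2),\\
\dim H^0(\cN)^\phi&=h(\mu'),&\dim H^1(\cN)^\phi&=h(-\mu'-2).
\end{aligned}
\end{equation}

Let $\sigma$ be parabolic, so that $d=\kar K$. By \eqref{degM}, $\cM$ and $\cN$ have degrees $\mu$ and $\mu'$. A line bundle has only one lift of $\sigma$ with trivial $d$th power. Its invariant sections are the polynomials in $y^d-y$ whose degree in $y$ is at most the degree of the bundle. This and Serre duality give \eqref{lines}.

Let $\sigma$ be diagonalisable, so that $d\neq0$ in $K$. It is enough to show that the invariant direct images of $\cM$ and $\cN$ on $\PP/\sigma\cong\PP$ have degrees $\mu$ and $\mu'$. On an orbit of length $d$, the local invariants generate $\cM$, and $r_x/p_x=\{ka_O/p_O\}$. At a fixed point of $\sigma\neq1$, the module $H^0$ is generated by $w=\sum_i\eta^{ji}u^re_i$, and
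$$\psi^{-1}(t^lw)=\zeta^{\lfloor ja/p\rfloor-l}\,t^lw.$$
So the first invariant $t^lw$ has $l+r/p=d\{ka/p\}$. By \eqref{degM}, the invariants generate a subsheaf of $\cM$ of degree $d\mu$, as required.

Now let $Z$ be the union of the $z$ orbits in Definition \ref{v}. The quotient of $\cN$ by $\cM\otimes\cT(-Z)$ is a quotient of a sum of spaces $W_x$ with $\zeta\neq1$, so it has no invariants. Also $\cT(-Z)$ is the pull-back of the sheaf of vector fields on $\PP/\sigma$ vanishing at $z$ points. This gives the degree $\mu+2-z$ and proves \eqref{lines}.

The values of $v^0_j$ and $v^2_j$ now follow from \eqref{lg}. In both cases, the invariant sections of a line bundle with a lift of $\sigma$ of trivial $d$th power form a complete linear system on $\PP/\sigma$. Vanishing on $\kappa$ orbits of length $d$ therefore reduces their dimension $N$ to $\max\{N-\kappa,0\}$.

Call a special orbit \emph{bad} if $\zeta_O=1$ and $p_O=0$ in $K$. The fixed point of a parabolic $\sigma$ is not bad: if it is special, its weight is prime to $j$, and $\kar K$ divides $j$. So the bad orbits are the $\kappa$ orbits of Definition \ref{v}. It remains to find $\dim(V^1)^\phi$.

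\smallskip\noindent
{\it Step 2: $h(-\mu-2)=0$.} Here $\phi-1$ is invertible on $H^1(\cM)$, so $(V^1)^\phi=H^0(\cH^1)^\phi$. We use Lemma \ref{fixed}(a) and (c). If $\zeta_O\neq1$, then $1$ is not an eigenvalue on $W_O$, and $O$ plays no part. If $\zeta_O=1$, the invariants of $W_O$ and of $\cN|_O$ are lines, and the map between them is multiplication by $p_O$. This is an isomorphism unless $O$ is bad. Each bad orbit thus contributes one dimension and forces the section of $\cN$ to vanish on it. The total is
$$\kappa+\max\{h(\mu')-\kappa,0\}=v^1_j.$$

\smallskip\noindent
{\it Step 3: $h(\mu')=0$.} Here $(V^1)^\phi=(V')^\phi$. We find the coinvariants of the pushout in Lemma \ref{fixed}(b). Again orbits with $\zeta_O\neq1$ play no part. For $\zeta_O=1$, the map $(U_O)_\phi\to(W_O)_\phi$ between lines is multiplication by $p_O$. So $V'_\phi$ is the sum of $K^\kappa$ and of the quotient of $H^1(\cM)_\phi$ by the $U_O$ with $O$ bad. By Serre duality, this quotient is dual to the space of invariant sections of $\cM^{-1}\otimes\omega_{\PP}$ vanishing on the bad orbits. The total is
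$$\kappa+\max\{h(-\mu-2)-\kappa,0\}=v^1_j.$$

\smallskip\noindent
{\it Step 4: $h(\mu')>0$ and $h(-\mu-2)>0$.} This forces $\mu=-2$, $\mu'=0$ and $z=0$. So all orbits are special with $\zeta_O=1$, and $\phi^j\cong\tau$. Comparing degrees gives $(bj+2)\chi=0$. As $1+bj\geq0$, we get $\chi=\delta=0$. We must show that $\dim(V^1)^\phi=\max\{2,\kappa\}$.

Let $C$ be the canonical algebra of $\X$. Since $\tau[1]$ is the Serre functor and the quiver of $C$ has no oriented cycles,
$$V^1=\Hom_{C^e}(C,\Hom_K(C,K))=\Hom_K(C/[C,C],K)=\Hom_\Z(K_0(\X),K).$$
Here $\alpha$ corresponds to the function taking $[X]$ to the Serre trace of $\alpha_X$. Our action of $\phi$ and its natural action on the right-hand side both come from isomorphisms $\phi\tau\cong\tau\phi$. As $C$ has centre $K$, they differ by a scalar. A class in the line $H^1(\cM)$ is locally zero on $\PP$, so it vanishes on sheaves of finite length and is a multiple of the rank function. Both actions fix this line pointwise, so the scalar is $1$.

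Thus we need the dimension of $(K_0(\X)\otimes K)_\phi$. The functor $\phi$ permutes the simple sheaves on each orbit transitively. So this space has generators $[\cO]$, the class $c$ of an unweighted point, and one class $s_O$ for each weighted orbit. The relations are
$$p_Os_O=c,\qquad\textstyle\sum_On_Os_O+n_0c=0.$$
The last one expresses $[\phi\cO]=[\cO]$; its integer coefficients satisfy $n_O\equiv a_O\pmod{p_O}$ and $\sum n_O/p_O+n_0=\delta=0$.

If $\kappa=0$, the last relation follows from the others, and the dimension is $2$. If $\kappa>0$, then $c=0$, and $s_O=0$ unless $O$ is bad. The last relation is then non-trivial, since $n_O$ is prime to $p_O$, and the dimension is $\kappa$. Finally, $\kappa=1$ is impossible, because $\sum n_O/p_O$ is an integer.
\end{proof}

The term $\kappa$ is akin to the torsion found by Schedler \cite{Sch} in the zeroth Hochschild homology of preprojective algebras.

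\begin{example}
(1) The $r$-fold trivial extension $\widehat B/\langle\nu^r\rangle$ has $b=2r$ and $\phi=\tau^{-r}$. Only case (III) occurs, with $\sigma=1$. Put $E(m)=2m-\sum_x(m-\lfloor m/p_x\rfloor)$. Then $\mu=E(jr)$ and $\mu'=E(jr+1)$, and $\kappa$ counts the weights which divide $jr+1$ and are zero in $K$.

(2) For $K\langle x,y\rangle/(x^2,y^2,xy+qyx)$ with $q\neq0$, we have $\X=\PP$ and $b=1$, and $\sigma$ is multiplication by $q^{\pm1}$. If $\kar K\neq2$, the theorem gives $\dim\HH^n=2n+2$ for $q=1$, and $n+3$ for $q=-1$. If $\kar K=2$ and $q=1$, it gives $4n+4$. These are the known values; compare \cite{BGMS}.
\end{example}

\begin{cor}\label{two}
Under the hypotheses of Theorem \ref{main},
$$\dim\HH^2(\L)=v^1_0+v^2_0+\begin{cases}0&\text{if }b\geq3,\\ v^0_1&\text{if }b=2,\\ v^0_1+v^1_1+v^0_2+v^2_{-1}&\text{if }b=1.\end{cases}$$
If $\sigma$ is diagonalisable, then $v^1_0+v^2_0=|w-3|$, where $w$ is the number of orbits with $p_O>1$ or $\zeta_O\neq1$. If $\X$ has exactly three weighted points, then $v^1_0=v^2_0=0$ for every $\sigma$.
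\end{cor}

\begin{proof}
Take $n=2$. For $j=0$, the special points are the unweighted ones, so $\mu=\kappa=0$. If $\sigma$ is diagonalisable, then $\mu'=2-w$. With three weighted points, $\cH^0=\cO$ and $\cH^1=\cO(-1)$, so $V^1_0=V^2_0=0$.
\end{proof}

Happel asked whether finite dimensionality of $\HH^*$ forces finite global dimension. The next corollary finds all counterexamples in our class; the first ones were given in \cite{BGMS} and \cite{PS}.

\begin{cor}\label{happel}
Under the hypotheses of Theorem \ref{main}, $\HH^*(\L)$ is finite dimensional if and only if $\sigma$ is diagonalisable of infinite order. In that case $\L$ has type $\tilde A$, and $\dim\HH^n(\L)$ is $2$ for $n=1$, is $1$ for $n=2$, and is $0$ for $n\geq3$. The sequence $\dim\HH^n(\L)$ is unbounded if and only if $d<\infty$ and $\chi\neq0$.
\end{cor}

\begin{proof}
If $\sigma$ is diagonalisable of infinite order, there are at most two weighted points, and the only non-zero terms are $v^0_0=v^1_0=1$. If $\sigma$ is parabolic of infinite order, the terms are bounded, and $v^1_j\geq1$ for all even $j$.

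Let $d<\infty$, and let $j$ be a large multiple of $2d\prod_xp_x$. Then $\mu$ is $j\delta/d$ or $j\delta$, and $v^0_j+v^1_j\geq h(\mu)+h(-\mu-2)\geq1$. This is unbounded if $\delta\neq0$. If $\delta=0$, then $\mu$ and $\mu'$ are bounded for all $j$.
\end{proof}

For the remaining tubular algebras we have a result in degree two.

\begin{prop}\label{tub}
Let $\L=\widehat B/G$ have tubular type, with $b>2$ not necessarily an integer. Then $\HH^2(\L)\cong\HH^2(B)^g$. This is zero in types $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. In type $(2,2,2,2)$ it has dimension $1$ or $0$, according as $g$ does or does not act trivially on the line $\HH^2(B)$.
\end{prop}

\begin{proof}
By the proof of Lemma \ref{gen}, $g$ acts with finite order on the plane of ranks and degrees. Choose an invariant Euclidean structure on this plane. Each indecomposable $X\in\cD$ is a shift of a semistable sheaf. So it has a phase $\vartheta(X)\in\mathbb R$, namely its lifted angle divided by $\pi$, with $\vartheta(X[1])=\vartheta(X)+1$. The group $B_3$ acts on phases by lifts of its action on the plane \cite{LM}. Hence $\vartheta(gX)=\vartheta(X)-b$. Semistability and Serre duality show that $\Hom(X,Y)\neq0$ implies $0\leq\vartheta(Y)-\vartheta(X)\leq1$.

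Twist the canonical tilting bundle by a large multiple of $\vec c$, so that the phases of its summands differ by less than $b-2$. Its endomorphism algebra has a projective bimodule resolution of length $2$. So $H^n(g^j)$ has a filtration by subquotients of sums of spaces $\Hom(T',g^jT''[n-i])$, where $T',T''$ are summands and $0\leq i\leq2$. For $n=1,2$, such a space can be non-zero only if $|bj|<b$, that is, $j=0$.

For $j=0$ and $w$ weighted points, Lemma \ref{fixed} gives $\cH^0=\cO$ and $\cH^1=\cO(2-w)$. So $\HH^1(B)=0$ and $\dim\HH^2(B)=w-3$. Now apply Theorem \ref{seq}.
\end{proof}

If $b<2$ and $b\notin\Z$, then $|B|\in\{6,8,9\}$, and Lemma \ref{gen} gives $|\L|\leq6$.

\section{$\HH^n(\L)$ for the non-standard domestic algebras}\label{s5}

For $m\geq1$, the algebra $\Omega(m)$ has vertices $1,\dots,m$, a loop $\alpha$ at $1$, and arrows $\beta_i:i\to i+1$, with indices modulo $m$. In this section paths are read from left to right. With $\beta=\beta_1\cdots\beta_m$, the relations are
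$$\alpha^2=\alpha\beta,\qquad\alpha\beta+\beta\alpha=0,\qquad\beta_m\beta_1=0,$$
$$\beta_i\cdots\beta_m\alpha\beta_1\cdots\beta_i=0\quad(2\leq i\leq m).$$
Although non-standard, these are orbit algebras. This is why we allowed parabolic $\sigma$.

\begin{prop}\label{omega}
The algebra $\Omega(m)$ is an orbit algebra of type $\X$, where the point $\infty$ has weight $p=2m-1$ and all other points have weight $1$. It has $b=1$, $\delta=m/p$ and $a_\infty\equiv m$, and $\sigma$ is parabolic with fixed point $\infty$.
\end{prop}

\begin{proof}
Give $\alpha$ and $\beta_m$ degree $1$, and the other arrows degree $0$. The relations are homogeneous. The largest degree is $2$, and the socle lies in this degree. Take the $\Z$-covering defined by the grading, and let $B$ be its full subcategory on the vertices $(i,0)$ and $(i,1)$. There are no morphisms across more than two levels, and the Frobenius form identifies the bimodule joining $B$ to its translate by two levels with the dual of $B$. So the covering is $\widehat B$; this is the argument of \cite{Ch}. Thus $\Omega(m)=\widehat B/\langle g\rangle$, with $g$ the degree shift, and $b=1$.

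The quiver of $B$ is a $\beta$-path of length $2m-1$, together with the arrow $\alpha:(1,0)\to(1,1)$. Its only relation is $\beta_m\beta_1=0$, when $m>1$. So $B$ is obtained from the hereditary algebra of type $\tilde A_{m,1}$ by attaching a branch with $m-1$ vertices at a simple regular module of the tube of rank $m$. By \cite[4.9]{Ri}, it is tilted of Euclidean type with weight $2m-1$.

For $\lambda\in K$, put $x_\lambda=\alpha+\lambda\beta$ and $M_\lambda=e_1\Omega(m)/x_\lambda\Omega(m)$. These are the simple regular $\tilde A_{m,1}$-modules in the other tubes, with their usual parameter. They correspond to the points $\lambda\neq\infty$ of $\X$. We have
$$x_\lambda x_{\lambda'}=(1+\lambda'-\lambda)\alpha\beta,$$
and $x_\lambda\Omega(m)$ has dimension $m+1$, half that of $e_1\Omega(m)$. So the syzygy of $M_\lambda$ is $M_{\lambda-1}$, generated in degree $1$. Hence $\sigma$ is $\lambda\mapsto\lambda+1$. Finally $\delta=\chi/2=m/p$, and \eqref{cong} gives $a_\infty$.
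\end{proof}

The point $\infty$ is $j$-special exactly when $j\equiv-2\pmod p$. We can now collect our results for domestic type.

\begin{thm}\label{final}
Let $\L$ be a representation-infinite domestic self-injective algebra over an algebraically closed field $K$. Then $\L$ is derived equivalent to an orbit algebra of type $\X$ with $\chi>0$, and Theorem \ref{main} gives $\dim\HH^n(\L)$ for every $n\geq1$. In particular:

(i) If $\L$ has type $\tilde D$ or $\tilde E$ and $b\geq3$, then $\HH^2(\L)=0$.

(ii) If $\HH^n(\L)=0$ for all large $n$, then $\L$ has type $\tilde A$ and $\HH^n(\L)=0$ for all $n\geq3$.

(iii) If $\L$ is non-standard with $m$ simple modules, then
$$\dim\HH^2(\L)=\begin{cases}1&\text{if }\kar K\neq2,\\6&\text{if }\kar K=2\text{ and }m=1,\\4&\text{if }\kar K=2\text{ and }m=2,\\3&\text{if }\kar K=2\text{ and }m\geq3.\end{cases}$$
If $\kar K=0$, then $\dim\HH^1(\L)=2$ and $\dim\HH^n(\L)=1$ for all $n\geq2$.
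\end{thm}

\begin{proof}
Hochschild cohomology is a derived invariant. So the first statement follows from Theorem \ref{class}, Lemma \ref{gen} and Proposition \ref{omega}. Parts (i) and (ii) are contained in Corollaries \ref{two} and \ref{happel}.

For (iii), use Corollary \ref{two} with $b=1$. As $\sigma\neq1$, we have $v^0_1=v^2_{-1}=0$. For $j=0$ we have $\mu'=2$ if $m=1$, and $\mu'=1$ otherwise, so $v^2_0=0$.

If $\kar K\neq2$, then $v^1_0=1$. Also $v^1_1=0$ because $p$ is odd, and $v^0_2=0$ because $\sigma^2\neq1$.

If $\kar K=2$, then $d=2$ and $p+1=0$ in $K$. Both $v^1_0$ and $v^0_2=h(\lfloor2m/p\rfloor)$ equal $2$ for $m=1$, and $1$ otherwise. Further, $v^1_1$ is $2$ if $p$ divides $3$, and is $1$ otherwise. This gives $6$, $4$ and $3$.

If $\kar K=0$, the non-zero terms are $v^0_0=1$ and $v^1_j=1$ for even $j$, which gives the last statement.
\end{proof}

Together with the results for finite representation type in \cite{AK1}, \cite{Kac} and the papers cited there, this determines the Hochschild cohomology groups of positive degree for all domestic self-injective algebras.

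\begin{thebibliography}{99}

\bibitem{AK1} D. Al-Kadi, \emph{Self-injective algebras and the second Hochschild cohomology group}, arXiv:0709.0986.

\bibitem{AK2} D. Al-Kadi, \emph{The second Hochschild cohomology group for one-parametric self-injective algebras}, arXiv:1109.2267.

\bibitem{AIS} H. Asashiba, A. Itaba and M. Saor\'in, \emph{On a derived equivalence classification of weakly symmetric algebras of Euclidean type}, arXiv:2610.15517.

\bibitem{BFK} P. Belmans, L. Fu and A. Krug, \emph{Hochschild cohomology of Hilbert schemes of points on surfaces}, arXiv:2309.06244.

\bibitem{BES} J. Bia\l kowski, K. Erdmann and A. Skowro\'nski, \emph{Hochschild cohomology for periodic algebras of polynomial growth}, arXiv:1711.09743.

\bibitem{BIKLZ} X. Bian, T. Itagaki, W. Kou, W. Lyu and G. Zhou, \emph{The Hochschild cohomology ring of a self-injective Nakayama algebra is a Batalin--Vilkovisky algebra}, arXiv:2603.04834.

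\bibitem{BHS} R. Bocian, T. Holm and A. Skowro\'nski, \emph{Derived equivalence classification of nonstandard selfinjective algebras of domestic type}, arXiv:math/0507433.

\bibitem{BGMS} R.-O. Buchweitz, E. L. Green, D. Madsen and \O. Solberg, \emph{Finite Hochschild cohomology without finite global dimension}, Math. Res. Lett. 12 (2005).

\bibitem{Ch} X.-W. Chen, \emph{Graded self-injective algebras ``are'' trivial extensions}, J. Algebra 322 (2009).

\bibitem{ELS} A. Elagin, V. A. Lunts and O. M. Schn\"urer, \emph{Smoothness of derived categories of algebras}, arXiv:1810.07626.

\bibitem{Ga} P. Gabriel, \emph{The universal cover of a representation-finite algebra}, in: Lecture Notes in Math. 903, Springer, 1981.

\bibitem{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, in: Lecture Notes in Math. 1273, Springer, 1987.

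\bibitem{Ha} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge Univ. Press, 1988.

\bibitem{Kac} M. Kachalova, \emph{Hochschild cohomology rings for self-injective algebras of tree classes $E_7$ and $E_8$}, arXiv:1910.03043.

\bibitem{Kar} Y. B. Kartal, \emph{Dynamical invariants of mapping torus categories}, arXiv:1809.04046.

\bibitem{Ke1} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005).

\bibitem{Ke2} B. Keller, \emph{Singular Hochschild cohomology via the singularity category}, arXiv:1809.05121.

\bibitem{LM} H. Lenzing and H. Meltzer, \emph{The automorphism group of the derived category for a weighted projective line}, Comm. Algebra 28 (2000).

\bibitem{LWX} Y. Liu, Z. Wang and B. Xing, \emph{The second Hochschild cohomology and deformations of Brauer graph algebras}, arXiv:2601.06888.

\bibitem{PS} A. Parker and N. Snashall, \emph{A family of Koszul self-injective algebras with finite Hochschild cohomology}, arXiv:1105.2215.

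\bibitem{RV} I. Reiten and M. Van den Bergh, \emph{Grothendieck groups and tilting objects}, Algebr. Represent. Theory 4 (2001).

\bibitem{Ri} C. M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{Sch} T. Schedler, \emph{Zeroth Hochschild homology of preprojective algebras over the integers}, Adv. Math. 299 (2016).

\bibitem{Sk1} A. Skowro\'nski, \emph{Selfinjective algebras of polynomial growth}, Math. Ann. 285 (1989).

\bibitem{Sk2} A. Skowro\'nski, \emph{Selfinjective algebras: finite and tame type}, in: Contemp. Math. 406, Amer. Math. Soc., 2006.

\bibitem{St} D. \c Stefan, \emph{Hochschild cohomology on Hopf Galois extensions}, J. Pure Appl. Algebra 103 (1995).

\end{thebibliography}

\end{document}
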